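\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\renewcommand*{\S}{\mathbb{S}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cH}{\mathcal{H}}

\begin{document}

\title{Spherical sets in Knaster's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

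\subjclass[2020]{52C99, 05D10, 53A07, 14N05}
\keywords{Knaster's problem, inscribed configurations, Euclidean Ramsey theory}

\begin{abstract}
We prove that a smooth map from a sphere of large dimension to $\R^d$ is constant on a copy of every sufficiently small dilate of any given finite spherical set. The dimension needed depends only on $d$ and the number of points. Thus a finite set can be inscribed, up to similarity, in all smooth submanifolds of a given codimension and large dimension if and only if it lies on a sphere.
\end{abstract}

\maketitle

\section{Introduction}

A continuous map $\S^d\to\R^d$ takes equal values at two antipodal points, by the theorem of Borsuk and Ulam. Hopf~\cite{hopf} showed that any other distance between the two points may be prescribed as well. Knaster~\cite{knaster} then asked whether any $\ell$ points of $\S^{\ell+d-2}$ can be rotated into a level set of a given continuous map to $\R^d$. This is true for three points and one function~\cite{floyd}, but false in general, even for $d=1$~\cite{kashin_szarek}. One is led to ask which configurations appear in a level set once the dimension of the domain is large. Bukh and Karasev~\cite{bukh_karasev} proved that if $X$ is affinely independent and $n\ge n(X,d)$, then every continuous map $\R^n\to\R^d$ is constant on a congruent copy of $X$. Their method is to place $X$ in an orbit of a finite $p$-group and to apply a Borsuk--Ulam theorem for that group.

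The function $|x|^2$ shows that such a statement can hold only if $X$ is \emph{spherical}, that is, contained in a sphere. The same condition is necessary in Euclidean Ramsey theory, where maps are replaced by finite colorings~\cite{egmrss}. There are two reasons to doubt that it is sufficient. First, Leader, Russell and Walters~\cite{lrw} found cyclic quadrilaterals that lie in no orbit of any finite group (see~\cite{eberhard} for higher dimensions), so the method of suborbits cannot reach all spherical sets. Second, for colorings the condition is not sufficient. Almost all cyclic heptagons fail to be Ramsey~\cite{palvolgyi}, and the Ramsey property is governed by the arithmetic of the coordinates~\cite{openai}.

We show that for smooth maps and small copies there is no obstruction other than sphericity. Throughout, smooth means $C^\infty$.

\begin{theorem}
\label{main}
For all $\ell$ and $d$ there is $m_0=m_0(\ell,d)$ with the following property. Let $X$ be a spherical set of $\ell$ points, let $U$ be a nonempty open subset of $\S^m$ with $m\ge m_0$, and let $f\colon U\to\R^d$ be smooth. Then for every sufficiently small $\epsilon>0$ the map $f$ is constant on a congruent copy of $\epsilon X$ in $U$.
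\end{theorem}

In Knaster's terms, if $X\subset\S^{k-1}$ has $\ell$ points, then the configuration $\{(\sqrt{1-\epsilon^2},\epsilon x):x\in X\}$ can be rotated into a level set of $f$ for all small $\epsilon$. The theorem also settles the problem of inscribing finite sets in smooth submanifolds of large dimension.

\begin{corollary}
\label{inscribed}
Let $X$ be a set of $\ell$ points in a Euclidean space, let $d\ge1$, and let $n>m_0(\ell,d)+d$. Every nonempty smooth submanifold of codimension $d$ in $\R^n$ contains a similar copy of $X$ if and only if $X$ is spherical.
\end{corollary}

For homogeneous maps the restriction on the size of the copy disappears.

\begin{corollary}
\label{homogeneous}
Let $X$ be a spherical set of $\ell$ points and let $n>m_0(\ell,d)$. Any $d$ smooth positively homogeneous functions on $\R^n\setminus\{0\}$, for example $d$ smooth norms, are simultaneously constant on a congruent copy of $X$.
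\end{corollary}

Earlier inscription theorems concern special configurations. Gromov~\cite{gromov} treated simplices in hypersurfaces, Greene and Lobb~\cite{greene_lobb} inscribed every cyclic quadrilateral in every smooth Jordan curve, and Sarkar~\cite{sarkar} studied polygons and coplanar points in codimension two. The closest result for arbitrary spherical sets is the solution of the Gromov--Milman conjecture by Dol'nikov and Karasev. It is also our only topological tool.

\begin{theorem}[Dol'nikov--Karasev~\cite{dolnikov_karasev}]
\label{dk}
For all $s$, $\lambda$ and $K$ there is $n_0$ such that any $s$ real polynomials of degree at most $\lambda$ on $\R^{n_0}$ become polynomials in $|x|^2$ on a common $K$-dimensional linear subspace.
\end{theorem}

Theorem~1 of~\cite{dolnikov_karasev} is the case of one form of even degree. The statement above follows by applying it successively to the homogeneous components, after squaring those of odd degree. It gives Theorem~\ref{main} for polynomial maps, in a dimension that must grow with the degree. In Theorem~\ref{main} the dimension does not depend on $f$ in any way.

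Applied to Taylor polynomials, Theorem~\ref{dk} gives small spheres on which $f$ is constant up to an error of high order. The difficulty is to remove the error, since the equations may be degenerate at all of these approximate solutions. We prove a dichotomy. Either a small translation corrects the error (Section~\ref{free-sec}), or a large piece of a level set satisfies algebraic equations of bounded degree (Sections~\ref{round-sec} and~\ref{chain-sec}). In the second case $d$ can be lowered by one (Section~\ref{induction-sec}). The dichotomy is modeled on the study of lines osculating a variety at a general point, see Landsberg~\cite{landsberg}. The degree bound adapts the multiplicity argument for chains of curves of Nadel~\cite{nadel}, Campana~\cite{campana}, and Koll\'ar, Miyaoka and Mori~\cite{kmm}.

The threshold for $\epsilon$ depends on $f$ and $X$. We do not settle the case of continuous maps and copies of prescribed size, see Problem~\ref{open}.

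\section{Round planes and isotropic lines}
\label{round-sec}

Fix $\ell\ge2$. After a similarity, $X=\{x_1,\dots,x_\ell\}$ consists of unit vectors in $\R^\ell$. We put $n=m+1$ and prove a slightly stronger statement, which is better suited to induction.

\begin{definition}
A map $f\colon U\to\R^d$, where $U\subset\R^n$, \emph{inscribes} $X$ if there is a continuous family of similarities $T_\epsilon\colon\R^\ell\to\R^n$, $0<\epsilon<\epsilon_0$, whose ratios tend to $0$ with $\epsilon$, such that $T_\epsilon X\subset U$ and $f$ is constant on $T_\epsilon X$.
\end{definition}

By continuity such a family attains every sufficiently small ratio. From now on $d\ge1$ and
\[
K=\ell+2,\qquad \lambda=d\ell(\ell-1).
\]
In particular, $K\ge4$ and $\lambda\ge\ell$. A quantity is called \emph{bounded} if it is bounded in terms of $\ell$ and $d$. We extend $f$ to the cone over $U$ by $f(rx)=f(x)$ for $r>0$. The inner product and the derivatives of $f$ are extended to complex vectors by multilinearity.

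\begin{definition}
A \emph{round plane} is a pair $(y,L)$, where $y\in U$ and $L\colon\R^K\to y^\perp$ is a linear isometric embedding, such that the Taylor polynomial of degree $\lambda$ of $p\mapsto f(y+Lp)$ at the origin has the form $\psi(|p|^2)$.
\end{definition}

\begin{lemma}
\label{family}
If $m$ is large in terms of $\ell$ and $d$, then there is a nonempty smooth submanifold $\cR\subset\R^n\times\R^{n\times K}$ of bounded codimension that consists of round planes, and on which $(y,L)\mapsto y$ is a submersion to $U$.
\end{lemma}

\begin{proof}
Take $n_0$ from Theorem~\ref{dk} with $s=d$. Let $\mathcal P$ be the space of polynomial maps $\R^{n_0}\to\R^d$ of degree at most $\lambda$. By semialgebraic choice and stratification~\cite{bcr}, we can assign to each $P\in\mathcal P$ an isometric embedding $\beta(P)\colon\R^K\to\R^{n_0}$ such that $P\circ\beta(P)$ is a polynomial in $|p|^2$, and $\beta$ is smooth on each of finitely many locally closed submanifolds that partition $\mathcal P$.

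Consider the pairs $(y,\Theta)$, where $y\in U$ and $\Theta\colon\R^{n_0}\to y^\perp$ is an isometric embedding. Let $P_{y,\Theta}\in\mathcal P$ be the Taylor polynomial of $f(y+\Theta\,\cdot)$. The preimages of the strata are finitely many locally closed sets, so one of them contains a nonempty open set. On this open set
\[
(y,\Theta)\mapsto(y,L),\qquad L=\Theta\,\beta(P_{y,\Theta}),
\]
is a smooth map whose values are round planes. Its domain has dimension $(n_0+1)m+O(1)$. Its fibers satisfy $\im\Theta\supset\im L$, so they lie in manifolds of dimension $(n_0-K)m+O(1)$. Here the terms $O(1)$ are bounded. Let $\cR$ be the image of a small open set on which the rank is constant. Then $\dim\cR\ge(K+1)m-O(1)$, and $y$ is a submersion on $\cR$ because it is one on the domain.
\end{proof}

Let $\cN=\{w\in\C^K\setminus\{0\}:\langle w,w\rangle=0\}$ be the isotropic cone. It is a connected complex manifold with holomorphic tangent space $T_w\cN=w^\perp$. For $(y,L)\in\cR$ and $w\in\cN$ put $v=Lw$, and let
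\[
A(t)=\sum_{j\ge0}A_jt^j,\qquad A_j=\frac1{j!}\,D^{j+1}f(y)(v,\dots,v,\,\cdot\,)\colon\C^n\to\C^d,
\]
be the formal expansion of $Df(y+tv)$.

We record three identities. Since the plane is round and $w$ is isotropic, $D^jf(y)(v,\dots,v)=0$ for $1\le j\le\lambda$. Differentiate this, and also $\langle v,v\rangle=0$, along a vector of $(T\cR\otimes\C)\oplus T\cN$. If $a$ and $b$ denote the resulting variations of $y$ and $v$, we obtain
\begin{equation}
\label{jacobi}
A_ja+A_{j-1}b=0\quad(1\le j\le\lambda),\qquad \langle v,b\rangle=0.
\end{equation}
Every $a\in y^\perp\otimes\C$ occurs here, because $y$ is a submersion. Next, differentiating $\psi(|p|^2)$ at $p=tw$ gives, for $u\in\C^K$,
\begin{equation}
\label{radial}
A_1Lu=2\langle v,Lu\rangle\,\psi'(0),\qquad A_jLu=0\quad(0\le j<\lambda,\ j\ne1).
\end{equation}
Finally, Euler's identity together with $A_jv=0$ for $j<\lambda$ gives
\begin{equation}
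\label{euler}
A(t)(y+tv)=0,\qquad A_jy=0\quad(0\le j\le\lambda).
\end{equation}

\begin{definition}
The triple $(y,L,w)$ is \emph{free} if the map
\[
(A_1,\dots,A_{\ell-1})\colon(\im L)^\perp\otimes\C\to(\C^d)^{\ell-1}
\]
is surjective.
\end{definition}

If no triple is free, then the isotropic lines $y+tv$ issuing from a level set sweep out a proper subset of the complex sphere. To state this precisely, put
\[
z(y,L,w)=y+Lw\in\C^n.
\]
By the \emph{complex rank} of $z$ we mean the rank of $dz$ on $(T\cR\otimes\C)\oplus T\cN$. We use the same term for submanifolds of $\cR$.

\begin{lemma}
\label{drop}
Suppose that $f$ is a submersion and that no triple in $\cR\times\cN$ is free. Let $F\subset U$ be a level set of $f$, and let $\cR_F=\{(y,L)\in\cR:y\in F\}$. Then the complex rank of $z$ on $\cR_F\times\cN$ is everywhere at most $m-1$.
\end{lemma}

\begin{proof}
Fix $(y,L)\in\cR_F$ and $w\in\cN$. There are covectors $\theta_1,\dots,\theta_{\ell-1}$ on $\C^d$, not all zero, such that $\sum_j\theta_jA_j$ vanishes on $(\im L)^\perp$. By~\eqref{radial}, the covector $\sum_j\theta_jA_j$ is a multiple of $\langle v,\cdot\,\rangle$. So it annihilates every $b$ in~\eqref{jacobi}, and therefore $\sum_j\theta_jA_{j+1}$ annihilates $y^\perp$. By~\eqref{euler} it also annihilates $y$, so it is zero. Repeating the argument, we get
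\[
\sum_j\theta_jA_{j+s}=0\qquad(1\le s\le\lambda-\ell+1).
\]
For $\theta(t)=\sum_j\theta_jt^{\ell-1-j}$ this says that
\[
\theta(t)A(t)=P(t)+O(t^{\lambda+1}),
\]
where $P(t)$ is a covector-valued polynomial of degree at most $\ell-1$. It is not zero, since $A_0$ is surjective.

For a tangent vector to $\cR_F\times\cN$ we have $A_0a=0$, so~\eqref{jacobi} gives $A(t)(a+tb)=O(t^{\lambda+1})$. Hence $P(t)(a+tb)=O(t^{\lambda+1})$. The left-hand side is a polynomial of degree at most $\ell\le\lambda$, so it vanishes identically. In the same way~\eqref{euler} gives $P(t)(y+tv)=0$.

For $t\ne0$, the vectors $a+tb$ form the image of $dz$ at the point $(y,L,tw)$. This image is annihilated by $P(t)$. It is also annihilated by $\langle y+tv,\cdot\,\rangle$, since $\langle z,z\rangle=1$ identically. The two covectors take the values $0$ and $1$ on $y+tv$, so they are independent whenever $P(t)\ne0$. Thus the rank at $(y,L,tw)$ is at most $n-2=m-1$ for all but finitely many $t$. By semicontinuity the same holds at $t=1$.
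\end{proof}

\section{Exact copies near a free plane}
\label{free-sec}

Freeness is a condition on a single complex line. It nevertheless allows us to correct the values of $f$ at all points of a real copy of $X$.

\begin{lemma}
\label{free}
If some triple $(y,L,w)$ is free, then $f$ inscribes $X$.
\end{lemma}

\begin{proof}
Choose a real subspace $V\subset(\im L)^\perp$ of dimension $d(\ell-1)$ such that $(A_1,\dots,A_{\ell-1})$ is bijective on $V\otimes\C$. For small $a\in V$ and small $J\in\R^{K\times\ell}$ define
\[
\Phi(a,J)=\bigl(f(y+a+LJx_i)-f(y+a+LJx_1)\bigr)_{i=2}^{\ell}\in\R^{d(\ell-1)}.
\]
Let $\Delta(J)=\det\partial_a\Phi(0,J)$, and let $\Delta_\kappa$ be the homogeneous part of degree $\kappa=\lambda/2$ in the Taylor series of $\Delta$.

We claim that $\Delta_\kappa(J)\ne0$ for some real isometric embedding $J$. Pick $\xi\in\R^\ell$ such that the numbers $s_i=\langle\xi,x_i\rangle$ are distinct. Under the formal substitution $J=tw\xi^T$, the linear map $\partial_a\Phi(0,J)$ becomes
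\[
a\mapsto\Bigl(\sum_{j\ge1}(s_i^j-s_1^j)\,t^jA_ja\Bigr)_{i=2}^\ell.
\]
Use $A_1a,\dots,A_{\ell-1}a$ as coordinates, and divide the $j$th block of columns by $t^j$. What remains at $t=0$ is the tensor product of the identity with the matrix $(s_i^j-s_1^j)$, which is invertible by Vandermonde's formula. So the determinant has order exactly $d(1+\dots+(\ell-1))=\kappa$ in $t$. This means that $\Delta_\kappa(w\xi^T)\ne0$.

Since $K=\ell+2$, there is a real isometric embedding $J_0$ whose image is orthogonal to the real and imaginary parts of $w$. Put $\zeta=J_0\xi$ and $S=w\zeta^T-\zeta w^T$. Then $S$ is skew-symmetric and
\[
\exp(\tau S)J_0=J_0+\tau w\xi^T.
\]
The form $\Delta_\kappa$ does not vanish on this matrix when $\tau$ is large. Hence the entire function $S'\mapsto\Delta_\kappa(\exp(S')J_0)$ on complex skew-symmetric matrices is not identically zero, and so it is nonzero at some real $S'$. This proves the claim.

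Fix such a $J$, and write $\Phi_\epsilon(a)=\Phi(a,\epsilon J)$ and $M_\epsilon=D\Phi_\epsilon(0)$. For small $\epsilon>0$ the determinant of $M_\epsilon$ is at least a constant multiple of $\epsilon^\kappa$ in absolute value, so $\|M_\epsilon^{-1}\|=O(\epsilon^{-\kappa})$. The second derivatives of $\Phi_\epsilon$ are $O(1)$. Since the plane is round and $|Jx_i|=1$, we have $\Phi_\epsilon(0)=O(\epsilon^{2\kappa+1})$. Therefore, for a large constant $C$ and all small $\epsilon$, the map
\[
a\mapsto a-M_\epsilon^{-1}\Phi_\epsilon(a)
\]
sends the ball $|a|\le C\epsilon^{\kappa+1}$ into itself and has Lipschitz constant $O(\epsilon)$ there. Its fixed point $a(\epsilon)$ is a zero of $\Phi_\epsilon$ and depends continuously on $\epsilon$.

The vector $y+a(\epsilon)$ is orthogonal to $\im L$. So the points $y+a(\epsilon)+\epsilon LJx_i$ all have the same norm, and the similarities
\[
T_\epsilon x=\frac{y+a(\epsilon)+\epsilon LJx}{\sqrt{|y+a(\epsilon)|^2+\epsilon^2}}
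\]
have the required properties.
\end{proof}

\section{Chains of lines and algebraic equations}
\label{chain-sec}

In this section we turn the conclusion of Lemma~\ref{drop} into polynomial equations. It is essential that their degree does not depend on $n$.

\begin{proposition}
\label{leaves}
For every $c$ there is $B=B(c)$ with the following property. Let $K\ge4$, and let $\cR\subset\R^n\times\R^{n\times K}$ be any nonempty smooth submanifold of codimension at most $c$. Suppose that the complex rank of $z=y+Lw$ on $\cR\times\cN$ is everywhere at most $g$. Then there is a nonempty submanifold $\cL\subset\cR$, of some codimension $q\le c$, on which any $g-q+1$ linear functions of $y$ satisfy a nonzero polynomial equation of degree at most $B$.
\end{proposition}

A smooth function cannot be continued into the complex domain, so we work with formal power series. A \emph{germ} of dimension $e$ in $\C^n$ is the image of a formal immersion of $(\C^e,0)$, centered at some point. Its Zariski closure is the irreducible variety defined by the polynomials that vanish on it. The \emph{generic rank} of a formal map is the rank of its Jacobian matrix over the field of fractions.

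\begin{lemma}
\label{multiplicity}
Let $\Lambda_0,\dots,\Lambda_N$ be germs of dimension $e$ with a common Zariski closure $Y$, and let $z_j\colon(\C^M,0)\to\Lambda_j$ be formal submersions. Suppose that
\begin{enumerate}
\item $z_j+t(z_{j+1}-z_j)$ takes values in $\Lambda_j$ for each $j<N$, where $t$ is an additional formal variable;
\item the restriction of $z_N$ to the central fiber of $z_0$ has generic rank $e$.
\end{enumerate}
Then $\dim Y=e$ and $\deg Y\le N^e$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal of the central fiber of $z_0$, and let $P$ be a polynomial of degree at most $r$. Suppose that $P\circ z_j\in\mathfrak a^\mu$. Vector fields on $\Lambda_j$ lift along the submersion $z_j$, and a derivation lowers the order with respect to $\mathfrak a$ by at most one. Hence each derivative of order at most $i$ of $P|_{\Lambda_j}$, composed with $z_j$, lies in $\mathfrak a^{\mu-i}$. By~(1) and the chain rule, so does the coefficient of $t^i$ in $P(z_j+t(z_{j+1}-z_j))$. The last expression is a polynomial in $t$ of degree at most $r$. Putting $t=1$ gives $P\circ z_{j+1}\in\mathfrak a^{\mu-r}$.

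Consequently, if $P|_{\Lambda_0}$ vanishes to order greater than $Nr$ at the center, then $P\circ z_N\in\mathfrak a$. A series on $\Lambda_N$ whose pullback by a map of generic rank $e$ vanishes is itself zero, because the pullbacks of all its derivatives vanish too. So by~(2) the polynomial $P$ vanishes on $Y$. It follows that the Hilbert function of $Y$ is at most $\binom{Nr+e}{e}$. Since $\dim Y\ge e$, both assertions follow on letting $r\to\infty$.
\end{proof}

To remove the dependence on $e$ we cut by a subspace of bounded dimension.

\begin{lemma}
\label{slice}
Let $Y\subset\C^n$ be an irreducible variety of codimension at most $c$. Let $\cC\subset Y^{N+1}$ be an irreducible variety of codimension at most $(N+1)c$ in $(\C^n)^{N+1}$, such that $z_j+t(z_{j+1}-z_j)\in Y$ for all $(z_0,\dots,z_N)\in\cC$, all $j<N$ and all $t\in\C$. Suppose that the projections $z_j\colon\cC\to Y$ and $(z_0,z_N)\colon\cC\to Y\times Y$ are dominant. Then
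\[
\deg Y\le N^{n_1},\qquad\text{where } n_1=(N+1)^2c+N+1.
\]
\end{lemma}

\begin{proof}
Let $\gamma=(z_0,\dots,z_N)$ be a general point of $\cC$. Then $\cC$ is smooth at $\gamma$, the variety $Y$ is smooth at each $z_j$, and all the above projections are submersions at $\gamma$. If $n\le n_1$, apply Lemma~\ref{multiplicity} at $\gamma$.

Assume that $n>n_1$. A covector vanishing on $T_\gamma\cC$ has $N+1$ components, each a covector on $\C^n$. Let $Z\subset\C^n$ be the common kernel of all components of all such covectors. Then $Z$ has codimension at most $(N+1)^2c$, and $Z^{N+1}\subset T_\gamma\cC$. In particular, $Z\subset T_{z_j}Y$ for every $j$.

Choose an $n_1$-dimensional subspace $W$ that contains all $z_j-z_0$ and satisfies $W+Z=\C^n$, and put $\Pi=z_0+W$. Then $\Pi$ is transversal to $Y$ at each $z_j$, and $\Pi^{N+1}$ is transversal to $\cC$ at $\gamma$. Any component of a vector in $T_\gamma\cC$ can be moved into $W$ by adding an element of $Z$, without changing the other components. Therefore the projections of $\cC\cap\Pi^{N+1}$ to $Y\cap\Pi$ and to $(Y\cap\Pi)^2$ are again submersions at $\gamma$.

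These properties survive a small perturbation of $\Pi$, with $\gamma$ moved accordingly. So we may take $\Pi$ to be general. As $n_1>c$, Bertini's theorem shows that $Y\cap\Pi$ is irreducible and has the same degree as $Y$. Now apply Lemma~\ref{multiplicity} to the germs of $Y\cap\Pi$ at the points $z_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{leaves}]
We may assume that the rank $g$ is attained. Call $w$ \emph{regular} for $\sigma=(y,L)$ if the rank at $(\sigma,w)$ equals $g$. After shrinking $\cR$, every $\sigma$ has regular vectors. They form the complement of a proper algebraic subset of $\cN$, and hence a connected set.

\emph{Step 1: the submanifold $\cL$.} Let $E_\sigma\subset T_\sigma\cR\otimes\C$ be spanned by the $\cR$-components of the vectors in $\ker dz$, taken at all points $(\sigma,w)$ with $w$ regular. Complex conjugation interchanges the kernels at $w$ and $\bar w$. So $E_\sigma$ is the complexification of a real subspace.

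The dimension of $E_\sigma$ is lower semicontinuous. After shrinking $\cR$ it is constant, and $E$ is a smooth real distribution. After shrinking again, the iterated Lie brackets of sections of $E$ span a distribution of constant rank, which is integrable by the Frobenius theorem. Let $\cL$ be a local leaf, and let $q$ be its codimension. At regular points $\ker dz$ is tangent to $\cL\times\cN$. Hence the restriction of $z$ to $\cL\times\cN$ has complex rank $e=g-q$ there.

\emph{Step 2: a germ with many lines.} Take any $\sigma_0\in\cL$ and a regular vector $w_0$. Expand $z$ at $(\sigma_0,w_0)$ in real coordinates on $\cL$ and holomorphic coordinates on $\cN$, and regard all of them as complex formal variables. By the formal constant rank theorem there are new coordinates $(s,\alpha)$ in which $z$ is independent of $\alpha$ and is an immersion in $s$. Its image $\Lambda$ is a germ of dimension $e$, on which we use the coordinates $s$.

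Since $K\ge4$, the space $w_0^\perp$ is spanned by isotropic vectors. Moving them by $\mathrm{SO}(K,\C)$, we obtain a basis $u_1(w),\dots,u_{K-1}(w)$ of $w^\perp$ that consists of isotropic vectors and is holomorphic near $w_0$. Put $v_i=Lu_i(w)$. As $w+tu_i(w)\in\cN$ for small $t$, the series $z+tv_i$ takes values in $\Lambda$. Thus $v_i=v_i(s,\alpha)$ is a family of vector fields on $\Lambda$ with parameter $\alpha$. Let $\mathfrak g$ be the Lie algebra generated by the coefficients of the $v_i$, expanded in powers of $\alpha$. We claim the following.
\begin{itemize}
\item[(a)] Each $\partial v_i/\partial\alpha$ has rank at least $n-c$ at the origin.
\item[(b)] The fields in $\mathfrak g$ span the tangent space of $\Lambda$ at the origin.
\end{itemize}

For~(a), note that the complex linear map $(y,L)\mapsto(y+Lw_0,Lu_i(w_0))$ is onto $\C^n\times\C^n$. The image of $T_{\sigma_0}\cR\otimes\C$ has codimension at most $c$, so it meets $0\times\C^n$ in dimension at least $n-c$. The preimages of these vectors lie in $\ker dz$, which is spanned by the fields $\partial/\partial\alpha$. This proves~(a). Since $v_i(0,\alpha)$ is tangent to $\Lambda$, it also shows that $e\ge n-c$, whence $q\le c$.

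For~(b), let $\cH$ be the module of formal vector fields over $\C[[s,\alpha]]$ generated by $\mathfrak g$ and the fields $\partial/\partial\alpha$. It is closed under brackets. It contains each $v_i(s,\alpha)$, because $\C[[s]]$ is Noetherian. The field $u_i(w)$ on the factor $\cN$ differs from $v_i(s,\alpha)$ by a section of $\ker dz$. So $\cH$ contains all fields tangent to that factor.

Take a local frame of $\ker dz$ that is smooth in $\sigma$ and holomorphic in $w$. The module $\cH$ contains the $\cL$-components of this frame. Taking brackets with coordinate fields on $\cN$, we see that it contains all their derivatives in $w$. These derivatives are sections of $E$. They span $E_{\sigma_0}$ at $(\sigma_0,w_0)$, by analytic continuation over the connected set of regular vectors. Hence $\cH$ contains all sections of $E$, and so all their iterated brackets. These span $T\cL$, so $\cH$ contains every vector field. This proves~(b).

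\emph{Step 3: the germ is algebraic of bounded degree.} Let $z_0$ be the point of $\Lambda$ with coordinates $s$, and define formal chains by
\[
z_{j+1}=z_j+t_j\,v_{i_j}(z_j,\alpha_j),
\]
with new variables $t_j,\alpha_j$ at each step. Every $z_j$ is a formal submersion onto $\Lambda$. Let $\rho_j$ be the generic rank of $z_j|_{s=0}$. By~(a), $\rho_1\ge n-c$.

Suppose that no choice of $i_j$ gives $\rho_{j+1}>\rho_j$. Look at the Jacobian matrix at $t_j=0$. It shows that, along $z_j|_{s=0}$, each $v_i(\,\cdot\,,\alpha)$ is a linear combination of the partial derivatives of $z_j|_{s=0}$ over the field of fractions. The same then holds for its coefficients in $\alpha$. By the chain rule this property passes to brackets, so it holds for all of $\mathfrak g$. By~(b), we conclude that $\rho_j=e$. Hence we can arrange that $\rho_N=e$ for some $N\le c+1$.

By Lemma~\ref{multiplicity}, the Zariski closure $Y$ of $\Lambda$ has dimension $e$. Let $\cC\subset Y^{N+1}$ be the Zariski closure of the image of $(z_0,\dots,z_N)$. By~(a), this map has generic rank at least $(N+1)(n-c)$. Moreover, each $z_j$ has generic rank $e$, and $(z_0,z_N)$ has generic rank $2e$. So Lemma~\ref{slice} applies and gives $\deg Y\le B$, where $B$ depends only on $c$.

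The image of $Y$ under a linear map to $\C^{e+1}$ lies in a hypersurface of degree at most $B$. Thus any $e+1$ linear functions satisfy on $\Lambda$ a nonzero equation of degree at most $B$.

\emph{Step 4: from formal to actual equations.} So far $\sigma_0$ was arbitrary. A polynomial $P$ of degree at most $B$ defines a smooth function $(y,L)\mapsto P(y+L\,\cdot\,)|_{\cN}$ on $\cL$, with values in a finite-dimensional space. Let $I_\sigma$ be the space of those $P$ for which this function has zero Taylor series at $\sigma$. Then $I_{\sigma_0}$ consists exactly of the polynomials of degree at most $B$ that vanish on $\Lambda$.

Choose $\sigma_0$ so that $\dim I_{\sigma_0}$ is minimal. The space $I_{\sigma_0}$ is already cut out by the derivatives up to some finite order. By semicontinuity and minimality, the same derivatives cut out $I_\sigma$ for $\sigma$ near $\sigma_0$, and the spaces $I_\sigma$ form a smooth bundle. Differentiating the conditions that define a section of this bundle, we see that the derivative of a section is again a section. Hence $I_\sigma$ is constant near $\sigma_0$.

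After shrinking $\cL$, every $P\in I_{\sigma_0}$ therefore satisfies $P(y+Lw)=0$ on $\cL\times\cN$. Letting $w\to0$ gives $P(y)=0$ on $\cL$. Together with Step~3, this completes the proof.
\end{proof}

\section{Lowering the number of functions}
\label{induction-sec}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $d$ that $f$ inscribes $X$ when $m$ is large in terms of $\ell$ and $d$. For $d=0$ it is enough that $m\ge\ell$.

Let $d\ge1$, and shrink $U$ so that $f$ has constant rank. If this rank is less than $d$, then locally the level sets of $f$ are those of fewer than $d$ functions, and the induction hypothesis applies. So assume that $f$ is a submersion. Take $\cR$ from Lemma~\ref{family}. If some triple is free, we are done by Lemma~\ref{free}.

Otherwise choose a level set $F$ for which $\cR_F$ is nonempty. The manifold $\cR_F$ has bounded codimension, and $y\colon\cR_F\to F$ is a submersion onto an open subset of the $(m-d)$-dimensional manifold $F$. By Lemma~\ref{drop}, we may apply Proposition~\ref{leaves} to $\cR_F$ with $g=m-1$. It gives a submanifold $\cL$ of bounded codimension $q$ and a bounded number $B$. On $\cL$ the map $y$ has rank at least $m-d-q$. So its image contains a submanifold $F'\subset F$ of dimension $k\ge m-d-q$. Since $k+d\ge g-q+1$, we obtain:
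\begin{equation}
\label{relation}
\begin{gathered}
\text{any $k+d$ linear functions satisfy on $F'$}\\
\text{a nonzero polynomial equation of degree at most $B$.}
\end{gathered}
\end{equation}
For real linear functions the equation may be taken real.

In suitable orthonormal coordinates, a piece of $F'$ is the graph of a smooth map $\phi=(\phi_1,\dots,\phi_r)$ over an open subset of $\R^k$. Here $r=n-k$ is bounded and greater than $d$. We now eliminate all but $d-1$ of the components of $\phi$.

Let $j$ run from $r$ down to $d$. By~\eqref{relation}, there is a nonzero real polynomial $Q_j$ of degree at most $B$ such that
\[
Q_j\bigl(x,\phi_1(x),\dots,\phi_j(x)\bigr)=0
\]
on some nonempty open subset of the current domain. Take such a $Q_j$ of the least possible degree. It must involve one of $\phi_1,\dots,\phi_j$, and after renumbering these we may assume that it involves $\phi_j$. By minimality, $\partial Q_j/\partial\phi_j$ does not vanish identically on the graph over any open set. So we can shrink the domain to have $Q_j=0$ and $\partial Q_j/\partial\phi_j\ne0$ everywhere on the graph.

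Fix a point $x_0$ of the final domain. Regard $Q_d,\dots,Q_r$ as polynomials in the variables $\phi_i$. Their coefficients are a bounded number of polynomials in $x$, of degree at most $B$. Since $k\ge m-d-q$ is large, Theorem~\ref{dk} gives an affine subspace through $x_0$, of dimension $m_0(\ell,d-1)+1$, on which all these coefficients depend only on $|x-x_0|$. Let $\Sigma$ be a small sphere centered at $x_0$ in this subspace.

For $x\in\Sigma$ the polynomial $Q_j(x,\,\cdot\,)$ does not depend on $x$. If $\Sigma$ is small enough, this polynomial is strictly monotone in its last variable on a box that contains all the relevant values. Hence the value of $\phi_j$ at a point of $\Sigma$ is determined by the values of $\phi_1,\dots,\phi_{j-1}$, for each $j\ge d$. It follows that $\phi$ is constant on every level set of $(\phi_1,\dots,\phi_{d-1})|_\Sigma$.

By the induction hypothesis, this map to $\R^{d-1}$ inscribes $X$ through a family of similarities $T_\epsilon$. Then $\phi$ is constant on $T_\epsilon X$. The similarities
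\[
x\mapsto\bigl(T_\epsilon x,\ \phi(T_\epsilon x_1)\bigr)
\]
therefore carry $X$ into $F'$, which lies in a level set of $f$. So $f$ inscribes $X$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{inscribed} and~\ref{homogeneous}]
A submanifold of codimension $d$ is locally the graph of a smooth map from an open subset of $\R^{n-d}$ to $\R^d$. If $X$ is spherical, apply Theorem~\ref{main} to the restriction of this map to a small sphere. A copy of $\epsilon X$ on which the map is constant lifts isometrically to the graph. If $X$ is not spherical, then a round sphere of codimension $d$ contains no similar copy of it.

For Corollary~\ref{homogeneous}, find a copy of $\epsilon X$ in $\S^{n-1}$ on which the functions are constant, and multiply it by $1/\epsilon$.
\end{proof}

\begin{remark}
The proof uses nothing about $X$ except that its points are distinct and lie on a sphere. In particular, it applies to the quadrilaterals of~\cite{lrw}, which are not suborbits, and to the heptagons of~\cite{palvolgyi}, which are not Ramsey.
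\end{remark}

The copies that we construct may shrink to a point when a continuous map is approximated by smooth ones. So the following question remains. By approximation and compactness, its answer is the same for continuous and for smooth maps.

\begin{problem}
\label{open}
Let $X\subset\S^{k-1}$ be finite. Is there $m=m(X,d)$ such that every continuous map $\S^m\to\R^d$ is constant on a congruent copy of $X$ itself?
\end{problem}

\end{document}
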